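\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Z{\mathbf Z}
\newcommand\R{\mathbf R}
\newcommand\Spm{S^{\pm}}
\newcommand\cost{\operatorname{cost}}

\begin{document}

\title[Almost convexity and generating sets for $F$]{Almost convexity of Thompson's group $F$ and the choice of generating set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Thompson's group $F$ is not almost convex, and does not even have a sublinear convexity function, for every finite generating set whose image in the abelianization satisfies two explicit inequalities. These include all finite generating sets made of conjugates of the standard generators, and a one-element enlargement of any finite generating set. We also show that the failure of minimal almost convexity, proved by Belk and Bux for the standard generators, does not extend to all generating sets. For each $\varepsilon>0$ we construct a finite generating set for which, when $r$ is large, any two elements of the $r$-ball at distance $2$ are joined inside the ball by a path of length at most $\varepsilon r$. The first result uses the action of $F$ on the line, and the second uses a weighted length on tree pair diagrams.
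\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Almost convexity, due to Cannon \cite{cannon}, asks that nearby points of a ball in a Cayley graph be joined by a short path which stays in the ball. Let $G$ be a group with a finite generating set $S$. We write $\Spm=S\cup S^{-1}$, $|g|$ for word length, $d$ for the word metric, and $B(r)$ for the closed ball of radius $r$ about the identity in the Cayley graph, viewed as a metric graph. The {\em convexity function} $c_S(r)$ is the least number such that any two elements of $B(r)$ at distance at most $2$ are joined by a path in $B(r)$ of at most that length. Passing through the identity shows that $c_S(r)\le 2r$. With respect to $S$, the group is {\em almost convex} if $c_S$ is bounded, satisfies {\em Po\'enaru's condition} if $c_S$ is sublinear, and is {\em minimally almost convex} if $c_S(r)\le 2r-1$ for all large $r$. Even the last condition implies that $G$ is finitely presented \cite{kapovich}. We set
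$$\kappa(S)=\limsup_{r\to\infty} c_S(r)/r .$$
Thus $\kappa(S)>0$ rules out almost convexity and Po\'enaru's condition, while $\kappa(S)<2$ implies minimal almost convexity.

Lattices in $Sol$ \cite{sol} and the solvable Baumslag--Solitar groups \cite{ms} are not almost convex for any finite generating set. Elder and Hermiller \cite{eh} showed that, for its usual generators, $BS(1,2)$ is minimally almost convex but fails Po\'enaru's condition. In general the generating set matters. Thiel \cite{thiel} proved this for almost convexity, and Elvey Price \cite{ep} proved it for the two weaker conditions, using the direct product of two free groups.

Thompson's group $F$ has the presentation
$$\langle x_0,x_1,x_2,\ldots \mid x_i^{-1}x_jx_i=x_{j+1}\ \text{ for } i<j\rangle .$$
Cleary and Taback \cite{ct} proved that $F$ is not almost convex with respect to $\{x_0,x_1\}$, and Belk and Bux \cite{bbu} proved that it is not even minimally almost convex for this set. Horak, Stein and Taback \cite{hst1,hst2} extended the first result to every finite generating subset of $\{x_0,x_1,\ldots\}$, and the second to those subsets which contain $x_1$. All of these proofs rest on exact formulas for word length, which are not available for general generating sets. The question of what happens for an arbitrary finite generating set is raised in \cite{hst2}.

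Our first theorem needs no length formula. Its hypothesis involves only the abelianization map $(\lambda,\rho)\colon F\to\Z^2$, which sends $x_0$ to $(1,1)$ and $x_i$ to $(0,1)$ for $i\ge1$.

\begin{theorem}
\label{thm:notAC}
Let $S$ be a finite generating set for $F$. Suppose that there are $t,t'\in\Spm$, possibly equal, such that $\lambda(t),\rho(t),\lambda(t'),\rho(t')$ are positive and every $s\in\Spm$ satisfies
\begin{equation}
\label{eqn:hyp}
\rho(s)\le\rho(t'),\qquad
\bigl(\rho(t)+\rho(t')\bigr)\lambda(s)\le\lambda(t)\bigl(\rho(s)+\rho(t')\bigr).
\end{equation}
Then $\kappa(S)>0$. In particular, $F$ is not almost convex with respect to $S$. The same holds with $\lambda$ and $\rho$ exchanged.
\end{theorem}

\begin{corollary}
\label{cor:examples}
We have $\kappa(S)>0$ for each of the following finite generating sets $S$.
\begin{enumerate}
\item Any $S$ whose elements each have the same image in $\Z^2$ as the identity or as some $x_i^{\pm1}$.
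\item Any $S$ with two elements, one of which satisfies $\lambda\rho>0$.
\item The set $S_0\cup\{g^m\}$, where $S_0$ is any finite generating set, $g$ is any element with $\lambda(g)\rho(g)>0$, and $m$ is large enough.
\item The set of all elements having a tree pair diagram with at most $M$ carets in each tree, for any $M\ge3$.
\end{enumerate}
\end{corollary}

Case (1) includes every finite generating set made of conjugates of the $x_i$, and so all the sets in \cite{ct,hst1,hst2}, although for those containing $x_1$ the conclusion of \cite{bbu,hst2} is stronger. We obtain that stronger conclusion after enlarging an arbitrary generating set.

\begin{theorem}
\label{thm:notMAC}
Any finite generating set for $F$ can be enlarged by two elements to one with respect to which $F$ is not minimally almost convex.
\end{theorem}

These results suggest that the theorem of Belk and Bux might hold for every finite generating set. Our last theorem shows that it does not.

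\begin{theorem}
\label{thm:MAC}
For each $\varepsilon>0$, every finite subset of $F$ is contained in a finite generating set $S$ with $0<\kappa(S)<\varepsilon$. In particular, there are finite generating sets with respect to which $F$ is minimally almost convex.
\end{theorem}

Thus minimal almost convexity alternately holds and fails along an increasing sequence of generating sets for $F$. Moreover, the sets in Theorem \ref{thm:MAC} satisfy the hypothesis of Theorem \ref{thm:notAC}, so the conclusion $\kappa(S)>0$ of that theorem cannot be improved to any uniform positive lower bound.

We do not settle whether $F$ is almost convex with respect to some finite generating set. For instance, Theorem \ref{thm:notAC} says nothing about $\{x_1,x_0x_1^{-1}\}$.

\section{Background on $F$}
\label{sec:background}

We use two descriptions of $F$; see \cite{cfp,bbr} for details.

\subsection{The action on the line}

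The group $F$ consists of the piecewise linear homeomorphisms of $\R$ which have finitely many breakpoints, all dyadic rationals, have slopes which are powers of $2$, and are translations by integers near $-\infty$ and near $+\infty$. It acts on the right, and we write $y\cdot g$ for the image of $y$. The generator $x_0$ is translation by $1$. For $i\ge1$, the generator $x_i$ is the identity on $(-\infty,i-1]$, has slope $2$ on $[i-1,i]$, and is translation by $1$ on $[i,\infty)$. Hence $\lambda(g)$ and $\rho(g)$ are the amounts by which $g$ translates near $-\infty$ and $+\infty$. Conjugation by $y\mapsto -y$ is an automorphism of $F$ which replaces $(\lambda,\rho)$ by $(-\rho,-\lambda)$.

The following lemma is immediate by induction on $m$.

\begin{lemma}
\label{lemma:translation}
Let $J$ be a bounded interval containing all breakpoints of $s_1,\ldots,s_m\in F$, and let $w_k=s_1\cdots s_k$, with $w_0=1$. If $y+\lambda(w_k)$ lies to the left of $J$ for $0\le k<m$, then $w_m$ is translation by $\lambda(w_m)$ near $y$. If $y+\rho(w_k)$ lies to the right of $J$ for $0\le k<m$, then $w_m$ is translation by $\rho(w_m)$ near $y$.
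\end{lemma}

\subsection{Tree pair diagrams}

A pair of finite rooted binary trees $D,E$ with the same number of leaves represents an element $[D,E]$ of $F$, and $[D,E][E,E']=[D,E']$. Attaching a caret to corresponding leaves of $D$ and $E$ does not change the element. Every $g$ has a unique reduced pair, from which all its other pairs arise in this way. We write $N(g)$ for the number of carets in either tree of the reduced pair. Fordham's formula \cite{fordham} gives the length of $g$ with respect to $\{x_0,x_1\}$ as a sum of $N(g)$ weights, each at most $4$. We need only the consequence
\begin{equation}
\label{eqn:fordham}
|g|_{\{x_0,x_1\}}\le 4N(g).
\end{equation}

We write $U\wedge V$ for the tree whose root has left subtree $U$ and right subtree $V$, and
$$\langle U_1,\ldots,U_\ell\rangle=(\cdots((U_1\wedge U_2)\wedge U_3)\cdots)\wedge U_\ell .$$
This is a {\em left comb} of the trees $U_i$; right combs are defined symmetrically. If $l(D)$ and $r(D)$ are the depths of the leftmost and rightmost leaves of $D$, then
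$$\lambda([D,E])=l(D)-l(E),\qquad \rho([D,E])=r(E)-r(D).$$

For $M\ge3$ let $t_M=[D,E]$, where $D$ is the left comb of $M+1$ leaves and $E=\bullet\wedge(U\wedge\bullet)$. Here $\bullet$ is a single leaf and $U$ is the right comb of $M-1$ leaves. Let $t'_M$ be the mirror image of $t_M^{-1}$. Both elements have diagrams with $M$ carets, and their images in $\Z^2$ are $(M-1,1)$ and $(1,M-1)$ respectively.

\section{A special family of elements}
\label{sec:family}

In this section $S$, $t$ and $t'$ satisfy (\ref{eqn:hyp}). We construct elements which make a change far out on the left of the line and then return as quickly as possible. They are modelled on the elements of Belk and Bux \cite{bbu}. Estimating length through generators which are extremal for a homomorphism to $\Z$ is familiar from the solvable examples \cite{sol,ms}.

Put $\mu=\rho(t')$ and $\nu=(\rho(t)+\mu)/\lambda(t)$. As $\Spm$ is closed under inversion, (\ref{eqn:hyp}) gives
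\begin{equation}
\label{eqn:speed}
-\rho(s)\le\mu,\qquad \nu\lambda(s)-\rho(s)\le\mu\qquad (s\in\Spm).
\end{equation}
Let $\lambda_{\max}$ be the largest value of $\lambda$ on $\Spm$, and let $R$ be a positive integer such that all breakpoints of elements of $\Spm$ lie in $(-R,R)$. Fix $a\in F$ supported in $[-R-1,-R]$ with a breakpoint at $-R$, and $b\in F$ supported in $[R,R+1]$ with a breakpoint at $R$. For a positive integer $n$, define
$$i=n\mu,\qquad j=n\rho(t),\qquad L=i+j,\qquad p=-R-i\lambda(t),$$
and
$$u=t^{i}\,a\,(t')^{-j}.$$
Note that $\rho(u)=0$ and $|u|\le L+|a|$.

\begin{lemma}
\label{lemma:family}
\begin{enumerate}
\item If $|v|\le j\lambda(t')/\lambda_{\max}$, then $uv$ has a breakpoint at $p$.
\item For $0\le k\le j$, the element $u(t')^k$ is translation by $k\mu$ on a neighborhood of $[R,\infty)$. In particular, $u$ commutes with $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
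We apply Lemma \ref{lemma:translation} with $J=(-R,R)$. Near $p$, the element $t^i$ is a translation taking $p$ to $-R$, where $a$ has a fixed breakpoint. If $v$ is written as a geodesic word, every prefix of $(t')^{-j}v$ has $\lambda\le0$, so $(t')^{-j}v$ is a translation near $-R$. This proves (1). For (2), note that $a$ is the identity near $[R,\infty)$ and that every prefix of $t^i(t')^{-(j-k)}$ has $\rho\ge0$.
\end{proof}

The next lemma is our substitute for a length formula.

\begin{lemma}
\label{lemma:wall}
If $h$ has a breakpoint at $p$ and $|h|\le L$, then $\rho(h)>0$.
\end{lemma}

\begin{proof}
Write $h$ as a geodesic word. By Lemma \ref{lemma:translation}, some prefix $h_k$, of length $k$, has $p+\lambda(h_k)>-R$, that is, $\lambda(h_k)>i\lambda(t)$. By (\ref{eqn:speed}),
$$\nu\lambda(h_k)-\rho(h_k)\le\mu k,\qquad \rho(h_k)-\rho(h)\le\mu(|h|-k).$$
Adding these and using $\nu i\lambda(t)=i\rho(t)+i\mu=\mu L$, we obtain $\mu L-\rho(h)<\mu|h|\le\mu L$.
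\end{proof}

\section{Almost convexity and $F$}
\label{sec:notAC}

We keep the notation of \S\ref{sec:family}. Let $k=|a|+|b|$, take $n$ so large that $j\ge k$, and put
$$g=u(t')^k,\qquad g'=bg=ub(t')^k .$$
Since $g=t^ia(t')^{-(j-k)}$, both $g$ and $g'$ lie in $B(L)$. The distance between them is bounded independently of $n$.

The idea of the proof is as follows. A path from $g$ to $g'$ must create the breakpoint of $b$, and this forces $\rho$ to become negative. Inside $B(L)$ that can happen only after the breakpoint at $p$ has been removed, which takes the path far from $u$. The invariant used in the next lemma is the usual one showing that the region $\rho\ge0$ of the Cayley graph is disconnected; compare \cite{bns}.

\begin{lemma}
\label{lemma:far}
Every path from $g$ to $g'$ whose vertices lie in $B(L)$ has a vertex at distance more than $j\lambda(t')/\lambda_{\max}$ from $u$.
\end{lemma}

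\begin{proof}
Suppose not. By Lemmas \ref{lemma:family} and \ref{lemma:wall}, $\rho$ is positive at every vertex of the path. Call $h$ {\em marked} if $h^{-1}$ has a breakpoint at $R+\rho(h)$. If $s\in\Spm$ and $\rho(hs)\ge0$, then near $R+\rho(hs)$ the map $s^{-1}$ is a translation taking this point to $R+\rho(h)$. So $hs$ is marked if and only if $h$ is, and either all vertices of the path are marked or none are. But Lemma \ref{lemma:family}(2) shows that $g$ is not marked and that $g'=bg$ is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:notAC}]
There is a path from $g$ to $g'$, through $u$ and $ub$, which stays within distance $K=k+|b|$ of $u$. Its vertices lie in $B(L+K')$, where $K'=K+|a|$. The numbers $K$ and $K'$ do not depend on $n$. Let $c$ be the maximum of $c_S(r)$ for $L\le r\le L+K'$.

We push this path down one level at a time, as in \cite{cannon}. Suppose its vertices lie in $B(r)$, where $L<r\le L+K'$. First replace each edge joining two elements of length $r$ by a path in $B(r)$ of length at most $c$. Now the two neighbors on the path of any vertex of length $r$ have length $r-1$. Replace the two edges through each such vertex by a path in $B(r-1)$ of length at most $c$. The new path has its vertices in $B(r-1)$, and stays within distance $2c$ of the old one.

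After $K'$ rounds we have a path from $g$ to $g'$ with vertices in $B(L)$ which stays within distance $K+2K'c$ of $u$. By Lemma \ref{lemma:far},
$$K+2K'c>n\rho(t)\lambda(t')/\lambda_{\max}.$$
Since $L=n(\mu+\rho(t))$ and $n$ is arbitrarily large, $\kappa(S)>0$. The last sentence of the theorem follows by conjugating by $y\mapsto-y$ and inverting $t$ and $t'$.
\end{proof}

We state case (4) of the corollary in the form needed later.

\begin{lemma}
\label{lemma:carets}
Let $M\ge3$. If a generating set $S$ contains $t_M$ and $t'_M$, and $N(s)\le M$ for all $s\in S$, then $S$ satisfies (\ref{eqn:hyp}), and so $\kappa(S)>0$.
\end{lemma}

\begin{proof}
A tree $D$ with $m\ge2$ carets has $1\le l(D),r(D)\le m$ and $3\le l(D)+r(D)\le m+1$. So on $\Spm$ we have $\lambda,\rho\le M-1$ and $\lambda-\rho\le M-2$. Hence
$$M\lambda-(M-1)\rho=\lambda+(M-1)(\lambda-\rho)\le(M-1)^2 .$$
This is (\ref{eqn:hyp}) for $t=t_M$ and $t'=t'_M$.
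\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Case (4) is Lemma \ref{lemma:carets}. In the other cases we take $t'=t$, so that (\ref{eqn:hyp}) becomes
\begin{equation}
\label{eqn:par}
|\rho(s)|\le\rho(t),\qquad \left|\frac{2\lambda(s)}{\lambda(t)}-\frac{\rho(s)}{\rho(t)}\right|\le1\qquad(s\in S).
\end{equation}
In case (1), $\lambda$ cannot vanish on $S$, so some $t\in\Spm$ has image $(1,1)$, and (\ref{eqn:par}) holds. In case (3) it holds for $t=g^{\pm m}$ once $m$ is large.

In case (2), the images $(\alpha,\beta)$ and $(\gamma,\delta)$ of the generators satisfy $|\alpha\delta-\beta\gamma|=1$. After inverting one generator if necessary, one of these vectors has positive entries. The entries of the other cannot have opposite signs, so we may assume they are nonnegative. If $\alpha>\gamma$ and $\delta>\beta$, then $\alpha\delta-\beta\gamma\ge\beta+\gamma+1$, forcing $\beta=\gamma=0$, which is impossible. The reverse inequalities are excluded in the same way. So we may name the vectors so that $\alpha\ge\gamma$ and $\beta\ge\delta$, and then $\alpha,\beta>0$. Exchanging $\lambda$ and $\rho$ if necessary, we may assume that $\gamma<\alpha$. Then
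$$\left|\frac{2\gamma}{\alpha}-\frac{\delta}{\beta}\right|\le\frac{\gamma}{\alpha}+\frac1{\alpha\beta}\le1,$$
so (\ref{eqn:par}) holds for the generator $t$ with image $(\alpha,\beta)$.
\end{proof}

When we are free to add generators, the estimates can be made exact. The last step of the following proof is the one used in \cite{bbu}.

\begin{proof}[Proof of Theorem \ref{thm:notMAC}]
We start with fresh notation. Let $S_0$ be a finite generating set. Choose integers $R$ and $m$ such that each $s\in S_0^{\pm}$ has its breakpoints in $(-R,R)$ and satisfies $|\rho(s)|<m/2$ and $|2\lambda(s)-\rho(s)|<m/2$. Let $t=x_0^m$, let $a$ be supported in $[-R,R]$ with breakpoints at both $-R$ and $R$, and let $S=S_0\cup\{t,a\}$. For $n$ with $nm>2R$, put
$$r=2n+1,\qquad p=-R-nm,\qquad u=t^nat^{-n},\qquad z=au=ua .$$

We claim that if $|w|\le r$, $\rho(w)\le0$ and $w$ has a breakpoint at $p$, then $w=u^{\pm1}$. Write $w$ as a geodesic word. By Lemma \ref{lemma:translation}, some prefix $w'$ has $\lambda(w')\ge nm$, so
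$$2nm\le\bigl(2\lambda(w')-\rho(w')\bigr)+\bigl(\rho(w')-\rho(w)\bigr).$$
Each letter $t^{\pm1}$ contributes at most $m$ to the right side, and each other letter contributes less than $m/2$. So there is at most one other letter, and as $w$ has a breakpoint there is exactly one. Thus $w=t^ist^j$ with $|i|+|j|\le2n$. Since $p+im$ is a breakpoint of $s$, we have $i\ge n$. Since $\rho(w)\le0$, we have $j\le-i$. Hence $i=n$, $j=-n$, and $s$ has a breakpoint at $-R$. So $s=a^{\pm1}$, proving the claim.

The elements $u$ and $zt=at^nat^{-(n-1)}$ lie in $B(r)$ and are both adjacent to $z$. Consider a path in $B(r)$ from $u$ to $zt$. Its first vertex has no breakpoint in $[R,\infty)$, while its last vertex has one. Choose an edge from $w$ to $ws$ on the path such that $w$ has no breakpoint there and $ws$ does. Then $s$ has a breakpoint in $[R+\rho(w),\infty)$, so $\rho(w)\le0$. If $w$ had a breakpoint at $p$, then $w=u^{\pm1}$ and $s=a^{\pm1}$, and $ws$ would contradict the claim. So $w$ has no breakpoint at $p$ or at $R$.

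Now $z^{-1}$ fixes $p$ and $R$ and has breakpoints at both. Hence $z^{-1}w$ has breakpoints at both, and $\rho(z^{-1}w)\le0$. By the claim, $d(z,w)\ge r+1$. So $w$ is at distance at least $r$ from each end of the path, and $c_S(r)=2r$.
\end{proof}

\section{A weighted length on $F$}
\label{sec:weighted}

We now prepare for the proof of Theorem \ref{thm:MAC}. We define a length on $F$ which is nearly proportional to a word length, and which is nearly additive when the leaves of a tree pair are cut into a bounded number of intervals. Fix $0<\theta\le1/1000$, and let
$$\pi(i)=1+\theta\log_2 i\qquad(i=1,2,\ldots).$$

\subsection{Schedules}

A {\em forest} is a finite ordered list of trees. Number its leaves $0,\ldots,n$ from left to right, and call the space between leaves $f-1$ and $f$ the {\em gap} $f$. A gap is {\em open} if these two leaves lie in different trees. Otherwise it is {\em closed}, and we identify it with the caret at which the paths to the two leaves separate. In a single tree, therefore, gaps and carets are the same thing, and we may speak of the ancestors of a gap.

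There are two kinds of {\em move}. We may {\em open} a gap which is the root caret of one of the trees, splitting that tree in two. We may {\em close} an open gap, replacing the trees $U,V$ on its two sides by $U\wedge V$. A {\em schedule} from a tree $D$ to a tree $E$ is a sequence of moves turning $D$ into $E$. A {\em visit} to a gap is the period from one of its openings to its next closing. As part of the schedule, each visit is assigned a positive integer, its {\em register}, so that visits which overlap in time have different registers. The {\em price} of a visit with register $i$ is $\pi(i)$, and the {\em cost} of the schedule is the sum of the prices of its visits. We define $\|g\|$ to be the least cost of a schedule from $D$ to $E$, over all pairs with $[D,E]=g$.

Apart from its registers, a schedule is a strand diagram \cite{bm} with its vertices put in order. The logarithmic prices are like those of the hierarchical memory model of \cite{aacs}. Their purpose is that multiplying all registers by a bounded factor has little effect on the cost.

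We will use the following observation several times:
\begin{equation}
\label{eqn:unopened}
\parbox{0.8\textwidth}{if a schedule from $D$ to $E$ never opens the gap $f$, then the subtrees of $D$ and $E$ rooted at $f$ are identical.}
\end{equation}

\begin{lemma}
\label{lemma:norm}
If $[D,E]=g$, then some schedule from $D$ to $E$ has cost $\|g\|$. Moreover $\|g^{-1}\|=\|g\|$, $\|gh\|\le\|g\|+\|h\|$ and $N(g)\le\|g\|\le16N(g)$.
\end{lemma}

\begin{proof}
A schedule remains valid when a caret is attached to corresponding leaves of $D$ and $E$. Conversely, suppose leaves $f-1$ and $f$ form a caret in both trees. Delete leaf $f$ from every forest of a schedule, together with the caret it hangs from, if any. Consecutive forests are then equal or differ by a move. If $f$ is the last gap, it disappears. Otherwise the gaps $f$ and $f+1$ are fused into one, which is open exactly when at least one of them was. Let the fused gap use the register of a visit to $f$ or $f+1$ which is in progress. If that visit ends while the fused gap is to remain open, close the fused gap and at once reopen it, using the register of the other visit in progress. Each old visit is used at most once, so the cost does not increase. This proves the first assertion.

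Schedules can be reversed and concatenated, which gives the next two. By (\ref{eqn:unopened}), any schedule for $g$ visits at least $N(g)$ gaps, so $N(g)\le\|g\|$. Finally, $x_0$ and $x_1$ have at most three carets, so $\|x_0\|,\|x_1\|\le\pi(1)+\pi(2)+\pi(3)<4$, and (\ref{eqn:fordham}) gives $\|g\|\le16N(g)$.
\end{proof}

\subsection{Cutting and splicing}

Let $I$ be an interval of leaves. The {\em gaps of $I$} are those between two leaves of $I$. For a tree $D$, let $D|I$ be the tree obtained by deleting all leaves outside $I$. Its carets are the gaps of $I$, with the same ancestor relation as in $D$. If $\sigma$ is a schedule from $D$ to $E$, then its moves at the gaps of $I$ form a schedule $\sigma|I$ from $D|I$ to $E|I$, with the same registers. The costs of the restrictions of $\sigma$ to disjoint intervals add up to at most $\cost(\sigma)$. The next lemma is an approximate converse.

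\begin{lemma}
\label{lemma:splice}
Let $D$ be a tree, and let $X$ be a set of gaps which cuts its leaves into intervals $I_1,\ldots,I_\ell$. For each $j$, let $\sigma_j$ be a schedule from $D|I_j$ to a tree $U_j$. Suppose that $\sigma_j$ opens every gap of $I_j$ which is an ancestor in $D$ of a gap in $X$. Then
$$\bigl\|[D,\langle U_1,\ldots,U_\ell\rangle]\bigr\|\le\bigl(1+\theta\log_2(2\ell)\bigr)\Bigl(\ell+\sum_j\cost(\sigma_j)\Bigr).$$
\end{lemma}

\begin{proof}
Ignoring registers, we show by induction on $\ell$ that the schedules $\sigma_j$, together with one visit to each gap in $X$, can be shuffled into a schedule from $D$ to $\langle U_1,\ldots,U_\ell\rangle$. This is trivial for $\ell=1$. Otherwise let $c$ be the rightmost gap in $X$, and let $I^-$ and $I^+$ be the sets of leaves to its left and right. By induction there is such a shuffle $\sigma^-$ from $D|I^-$ to $\langle U_1,\ldots,U_{\ell-1}\rangle$. Put $\sigma^+=\sigma_\ell$.

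Let $f_1,\ldots,f_n$ be the proper ancestors of $c$ in $D$, from the root down, and let $f_{n+1}=c$. For $i\le n$, the gap $f_i$ is opened by the schedule $\sigma^{\pm}$ on its side of $c$. The gaps $f_i$ on a given side are first opened in the order listed. For $i=1,\ldots,n$ in turn, resume the schedule on the side of $f_i$, and run it until it has opened $f_i$ for the first time.

To see that this is legitimate, let $D_i$ be the subtree of $D$ rooted at $f_i$. At the start of stage $i$, the current forest of $\sigma^-$ ends with $D_i|I^-$, that of $\sigma^+$ begins with $D_i|I^+$, and the combined forest consists of all their other trees with $D_i$ in the middle. Suppose $f_i$ is to the left of $c$; the other case is symmetric. Then $f_i$ is the root of $D_i|I^-$, so this subtree stays intact until $f_i$ is opened, and $\sigma^-$ can be run with $D_i$ in its place. Opening $f_i$ splits $D_i$ into its left subtree and $D_{i+1}$. Since $D_i|I^+=D_{i+1}|I^+$, our description then holds for $i+1$. After stage $n$ we open $c$, finish $\sigma^-$ and $\sigma^+$ on their own sides, and close $c$. This completes the induction.

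Give the gaps in $X$ the registers $1,\ldots,\ell-1$. Give a visit of $\sigma_j$ which had register $i$ the register $\ell i+j-1$. Overlapping visits then have different registers, and
$$\pi(\ell i+j-1)\le\pi(2\ell i)\le\bigl(1+\theta\log_2(2\ell)\bigr)\pi(i).$$
The bound follows.
\end{proof}

\subsection{Approximation by a word length}

A cheapest schedule may keep many gaps open at once, so it cannot simply be cut into bounded pieces. We show that, after reordering, the gaps which stay open for a long time can be stored in combs at little extra cost.

\begin{lemma}
\label{lemma:pieces}
There are constants $N_0$ and $C$, depending only on $\theta$, such that every $g\in F$ is a product $s_1\cdots s_k$ with $N(s_i)\le N_0$ for all $i$ and
$$\sum_i\|s_i\|\le(1+3\theta)\|g\|+C .$$
\end{lemma}

\begin{proof}
Take a schedule from $D$ to $E$ of cost $\|g\|$, where $[D,E]=g$. It has at most $2\|g\|$ moves. Let $T$ be a large integer, chosen in Step 4, and cut the schedule into blocks of $T$ moves, the last possibly shorter. Call a visit {\em long} if it begins and ends in different blocks, and {\em short} otherwise. Let $h$ be the number of long visits.

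\smallskip
{\em Step 1: boxes.}
The gaps which stay open throughout a given block cut the leaves into intervals. The moves of the block in one such interval, if there are any, form a {\em box}. A box turns $p$ consecutive trees, its inputs, into $q$ consecutive trees, its outputs. Exactly $p-1$ long visits end in the box and exactly $q-1$ begin in it. Hence $p+q\le T+2$, and, summing over all boxes,
$$\sum(p-1)=\sum(q-1)=h .$$

Each input of a box is either $D$ or an output of an earlier box, and each output is an input of at most one box. Call a box {\em ready} when the boxes producing its inputs have been performed. Performing ready boxes in any order turns $D$ into $E$. We always perform the leftmost ready box.

\smallskip
{\em Step 2: a pointer.}
We keep a pointer on one tree of the current forest. Before performing a box we shift the pointer, one tree at a time, to its first input. Afterwards we put the pointer on its first output.

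Suppose box $Y$ is performed directly after box $X$. If no input of $Y$ is an output of $X$, then $Y$ was ready when $X$ was chosen, and so lies to the right of $X$. Otherwise the pointer shifts left at most $p-1$ times to reach $Y$, where $p$ is the number of inputs of $Y$. So there are at most $h$ left shifts in all. The number of trees to the right of the pointer starts and ends at $0$, and a box changes it by $q-p$. As $\sum(q-p)=0$, there are equally many left and right shifts.

Thus there are at most $2h$ shifts, and at most $2h$ boxes with $(p,q)\ne(1,1)$. The remaining boxes occur in at most $4h+1$ uninterrupted runs, each acting on the tree under the pointer. Group the boxes of each run into consecutive {\em batches} of at most $2T$ moves, all but the last having at least $T$ moves. There are at most $4h+1+2\|g\|/T$ batches. We treat each batch as a single box with $p=q=1$.

\smallskip
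{\em Step 3: the factors.}
Encode a forest with the pointer on a tree $U$ as the single tree $(U^-\wedge U)\wedge U^+$. Here $U^-$ is the left comb of the trees before $U$, $U^+$ is the right comb of the trees after $U$, and either is omitted if there are no such trees. Each shift or box changes the encoding tree from some $W$ to some $W'$, and the elements $[W,W']$, in order, have product $g$. These are the factors $s_i$.

A shift is achieved by a schedule with at most two visits. For a box, open at most $p+1$ gaps of $W$ to expose the inputs, perform the box, and close all open gaps so as to form $W'$. This schedule consists of the short visits of the box and at most $p+q$ others. Call these others, and the visits used for shifts, {\em extra}. The total number of extra visits is at most
$$4h+6h+2\bigl(4h+1+2\|g\|/T\bigr)\le20h+2+4\|g\|/T .$$
Each factor uses at most $2T+2$ visits, so $N(s_i)\le2T+2$.

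Double the register of every short visit, which multiplies its price by at most $1+\theta$. Give the extra visits of each factor distinct odd registers less than $2T+4$. If $\theta\log_2T\ge1$, each has price at most $P=3\theta\log_2T$. Therefore
\begin{equation}
\label{eqn:total}
\sum_i\|s_i\|\le(1+\theta)\Sigma_{\rm short}+20Ph+2P+4P\|g\|/T,
\end{equation}
where $\Sigma_{\rm short}$ is the total original price of the short visits.

\smallskip
{\em Step 4: the choice of $T$.}
We bound $20Ph$ by sorting the long visits according to their original registers. At most $\sqrt T$ visits with register at most $\sqrt T$ are in progress at the end of any block, so there are at most $2\|g\|/\sqrt T$ long visits of this kind. A visit with register greater than $T^{60}$ has price at least $20P$. A visit with register in $(\sqrt T,T^{60}]$ has price at least $20P/120$. If $\Sigma(T)$ is the total price of the visits with register in this last range, then (\ref{eqn:total}) gives
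$$\sum_i\|s_i\|\le(1+\theta)\|g\|+120\,\Sigma(T)+P\Bigl(\frac{40}{\sqrt T}+\frac4T\Bigr)\|g\|+2P .$$

Choose $T_1$, depending only on $\theta$, such that $\theta\log_2T\ge1$ and $P(40/\sqrt T+4/T)\le\theta$ for all $T\ge T_1$. Let $T_{j+1}=T_j^{120}$. The ranges $(\sqrt{T_j},T_j^{60}]$ are disjoint, so some $j\le\lceil120/\theta\rceil$ has $\Sigma(T_j)\le\theta\|g\|/120$. Take $T=T_j$. This is bounded in terms of $\theta$ alone, and the lemma follows.
\end{proof}

We can now define our generating sets. For an integer $\Lambda\ge\max(4,16N_0/\theta)$, let
\begin{equation}
\label{eqn:S}
S=\{s\in F : s\ne1,\ \|s\|\le\Lambda\}\cup\{t_\Lambda,t'_\Lambda\}.
\end{equation}
By Lemma \ref{lemma:norm}, this set is finite and contains $x_0$ and $x_1$. From now on $|g|$ denotes word length with respect to $S$, and $C$ denotes a constant depending only on $\theta$ and $\Lambda$, which may change from line to line.

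\begin{lemma}
\label{lemma:compare}
For all $g\in F$,
$$\|g\|\le(1+2\theta)\Lambda|g|,\qquad \Lambda|g|\le(1+5\theta)\|g\|+C .$$
\end{lemma}

\begin{proof}
Here is a schedule for $t_\Lambda$. Open gaps $\Lambda$ and $\Lambda-1$. Then, for $f=\Lambda-2,\ldots,1$, open gap $f$ and close gap $f+1$. Finally close gaps $\Lambda$ and $1$. There are $\Lambda$ visits, at most three at a time, so $\|t_\Lambda\|\le\Lambda\pi(3)\le(1+2\theta)\Lambda$. The same bound holds for $t'_\Lambda$ by symmetry, and the first inequality follows.

Each factor in Lemma \ref{lemma:pieces} has $\|s_i\|\le16N_0\le\theta\Lambda$. Collect consecutive factors into groups in which $\sum\|s_i\|$ is at most $\Lambda$ and, except for the last group, at least $(1-\theta)\Lambda$. The product of each group lies in $S\cup\{1\}$, so
$$(1-\theta)\Lambda(|g|-1)\le(1+3\theta)\|g\|+C .$$
Since $1+3\theta\le(1-\theta)(1+5\theta)$, the second inequality follows.
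\end{proof}

\section{Minimal almost convexity and $F$}
\label{sec:MAC}

Let $S$ be the set (\ref{eqn:S}). To join two nearby elements of $B(r)$, we first move each of them a small fraction of the way toward the identity, reaching elements $x$ and $x'$. These have diagrams $[D,E]$ and $[D,E']$ in which $E$ and $E'$ differ only in a top portion. We cut the leaves into boundedly many intervals and change $E$ into $E'$ one interval at a time, treating first the intervals on which $E'$ is cheaper. Lemma \ref{lemma:splice} keeps the intermediate elements short. The following lemma carries this out; the number $700$ in it is simply large enough for the application.

\begin{lemma}
\label{lemma:interpolate}
There is an absolute constant $A$ with the following property. Let $m$ be an integer which is sufficiently large in terms of $\theta$ and $\Lambda$, and suppose that $N(x^{-1}x')\le700m$. Then there is a sequence $x=y_0,y_1,\ldots,y_A=x'$ with
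$$N(y_{i-1}^{-1}y_i)\le2m+C,\qquad \|y_i\|\le(1+13\theta)(1+8\theta)\max(\|x\|,\|x'\|)+C .$$
\end{lemma}

\begin{proof}
Let $x^{-1}x'=[V,V']$ be reduced. Choose a diagram $x=[D,E]$ in which $E$ is obtained by attaching trees to the leaves of $V$. Attaching the same trees to the leaves of $V'$ gives a tree $E'$ with $x'=[D,E']$. The carets of $V$ in $E$ and those of $V'$ in $E'$ occupy the same set $Z$ of gaps. This set has at most $700m$ elements and is closed under taking ancestors in $E$ and in $E'$.

Let $G$ be the set of gaps at which the subtrees of $D$ and $E$ are not identical. It is closed under taking ancestors in $D$ and in $E$. Define $G'$ likewise from $D$ and $E'$. By Lemma \ref{lemma:norm} there are schedules $\sigma$ from $D$ to $E$ and $\sigma'$ from $D$ to $E'$, of costs $\|x\|$ and $\|x'\|$. By (\ref{eqn:unopened}), they open all gaps in $G$ and $G'$ respectively.

A set $X\subset Z$ cuts the leaves into intervals $I_1,\ldots,I_\ell$, which we call its {\em pieces}. Put
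$$E_X=\langle E|I_1,\ldots,E|I_\ell\rangle,$$
and define $E'_X$ likewise. Every set $X$ used below has at most $2800$ elements, so that $\log_2(2\ell)\le13$. If $X\subset Z\cap G$, then Lemma \ref{lemma:splice}, applied to the schedules $\sigma|I_j$, gives
\begin{equation}
\label{eqn:level}
\bigl\|[D,E_X]\bigr\|\le(1+13\theta)\|x\|+C .
\end{equation}

\smallskip
{\em Step 1: where to cut.}
The set $H=G\cap G'$ is closed under taking ancestors in $D$. So it cuts the leaves into intervals, which we call {\em slots}, each consisting of all the leaves below some vertex of $D$. Suppose that $f\in Z\setminus H$, and let $I$ be the slot of which $f$ is a gap. The root of $D|I$ is not in $H$, so $D|I$ is also a subtree of $E$ or of $E'$. In that tree the gaps bounding $I$ are ancestors of $f$. Hence they lie in $Z$, and they lie in $H$ by definition.

List the gaps in $Z$ from left to right, and consider those in positions $m,2m,3m,\ldots$. For each of them, put it in a set $X^*$ if it lies in $H$, and otherwise put the at most two gaps bounding its slot in $X^*$. Then $X^*\subset Z\cap H$ has at most $1400$ elements. Each piece $I$ of $X^*$ is of one of two types:
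\begin{enumerate}
\item[(a)] $I$ has fewer than $m$ gaps in $Z$;
\item[(b)] $I$ is a slot, and $D|I$ equals $E|I$ or $E'|I$.
\end{enumerate}

\smallskip
{\em Step 2: from $x$ to $[D,E_{X^*}]$.}
Let $Y=Z\cap G$, which is closed under taking ancestors in $E$. Suppose that $X\subset Y$, that $c\in Y$ is a gap of a piece $I$ of $X$, and that $c$ has at most $2m$ proper ancestors in $E|I$. The trees $E_X$ and $E_{X\cup\{c\}}$ are built from the same list of subtrees, using as further carets only $c$, these ancestors and the gaps in $X$. Hence
$$N\bigl([E_X,E_{X\cup\{c\}}]\bigr)\le2m+C .$$
We call the passage between $X$ and $X\cup\{c\}$, in either direction, a {\em small step}. Call $X$ {\em fine} if each of its pieces has at most $2m$ gaps in $Y$. Adding any gap in $Y$ to a fine set is a small step and gives a fine set.

Any $X\subset Y$ can be enlarged to a fine set by at most $700$ small steps. To see this, let $I$ be a piece with more than $2m$ gaps in $Y$. Discard the first $m$ and the last $m$ of these, and let $c$ be the lowest common ancestor in $E|I$ of the rest. Then $c$ is in $Y$ and is one of the gaps not discarded. Its proper ancestors in $E|I$ are in $Y$, and each has all the remaining gaps on one side of it, so each was discarded. Thus adding $c$ is a small step. It increases by one the number of pieces with at least $m$ gaps in $Y$, and that number cannot exceed $700$.

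In this way enlarge $\emptyset$ to a fine set $X_1$, and $X^*$ to a fine set $X_2$. We can then pass by small steps from $\emptyset$ to $X_1$, to $X_1\cup X_2$, to $X_2$, and to $X^*$. The number of steps is bounded by an absolute constant, and all sets involved have at most $2800$ elements. By (\ref{eqn:level}), the corresponding elements $[D,E_X]$ form a sequence of the required kind from $x$ to $[D,E_{X^*}]$. In the same way we pass from $x'$ to $[D,E'_{X^*}]$.

\smallskip
{\em Step 3: from $[D,E_{X^*}]$ to $[D,E'_{X^*}]$.}
For each piece $I$ of $X^*$, let $\alpha_I=\cost(\sigma|I)$ and $\alpha'_I=\cost(\sigma'|I)$. We replace $E|I$ by $E'|I$ one piece at a time, treating first all the pieces with $\alpha'_I\le\alpha_I$. Charge $\alpha'_I$ for each piece already changed, $\alpha_I$ for each piece not yet changed, and $\max(\alpha_I,\alpha'_I)$ for the piece being changed. The total charge is at most $\sum\alpha_I\le\|x\|$ while the first group of pieces is treated, and at most $\sum\alpha'_I\le\|x'\|$ afterwards. The ancestors in $D$ of the gaps in $X^*$ lie in $H$, so both $\sigma|I$ and $\sigma'|I$ satisfy the hypothesis of Lemma \ref{lemma:splice}.

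A piece of type (a) is changed in a single step, which multiplies by an element with at most $m+C$ carets. Lemma \ref{lemma:splice} gives the required bound on $\|\cdot\|$.

For a piece $I$ of type (b), one of the elements $[D|I,E|I]$ and $[D|I,E'|I]$ is trivial. Call the other $w$. Then $N(w)=N([E|I,E'|I])\le700m$ and $\|w\|\le\max(\alpha_I,\alpha'_I)$. By Lemmas \ref{lemma:norm} and \ref{lemma:compare}, $|w|\le12000\,m/\Lambda$ when $m$ is large. Walk along a geodesic between $1$ and $w$, in the appropriate direction, in strides of at most $m/\Lambda$ edges. When $m$ is large, the number of strides needed is bounded by an absolute constant. By Lemma \ref{lemma:compare}, each stride is an element $v$ with $N(v)\le\|v\|\le2m$, and each vertex $e$ of the geodesic satisfies
$$\|e\|\le(1+2\theta)\Lambda|w|\le(1+8\theta)\|w\|+C .$$

To each vertex $e$ at which we stop we associate an element of $F$, as follows. Write $e=[D_e,U]$, where $D_e$ is obtained by attaching carets to $D|I$. Replace the subtree $D|I$ of $D$ by $D_e$, and use $U$ as the tree for the piece $I$ in the comb. The resulting element does not depend on the choice of $D_e$. Using a common $D_e$ for two consecutive stops, we see that their associated elements differ by an element with at most $2m+C$ carets. No gap of a slot is an ancestor of a gap outside it, so Lemma \ref{lemma:splice} applies with a cheapest schedule for $e$ on this piece. It gives the required bound on $\|\cdot\|$.

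There are at most $1401$ pieces, so the total number of steps is bounded by an absolute constant $A$. Repeating terms if necessary gives a sequence with exactly $A$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MAC}]
Choose $\theta\le1/1000$ with $(200+50A)\theta<\varepsilon$. Let $S$ be the set (\ref{eqn:S}), with $\Lambda$ so large that $S$ contains the nontrivial elements of the given finite set. Adding the identity to $S$, if required, changes nothing. Every $s\in S$ has $N(s)\le\Lambda$, so Lemma \ref{lemma:carets} gives $\kappa(S)>0$.

Let $r$ be large, and put $k=\lceil100\,\theta r\rceil$ and $m=\lfloor\Lambda k/200\rfloor$. Let $g,g'\in B(r)$ with $d(g,g')\le2$. Follow geodesics from $g$ and $g'$ toward the identity for $k$ steps, or until the identity is reached. We arrive at elements $x,x'\in B(r-k)$ with $d(x,x')\le2k+2$. By Lemmas \ref{lemma:norm} and \ref{lemma:compare},
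$$N(x^{-1}x')\le(1+2\theta)\Lambda(2k+2)\le700m .$$
Let $y_0,\ldots,y_A$ be given by Lemma \ref{lemma:interpolate}. Lemma \ref{lemma:compare} gives
\begin{align*}
|y_i|&\le(1+5\theta)(1+13\theta)(1+8\theta)(1+2\theta)(r-k)+C\\
&\le(1+30\theta)(r-k)+C\\
&\le r-0.7k+C .
\end{align*}
Also, for large $r$,
$$d(y_{i-1},y_i)\le\frac{16(1+5\theta)(2m+C)+C}{\Lambda}\le\frac k2 .$$
So a geodesic from $y_{i-1}$ to $y_i$ lies in $B(r)$ when $r$ is large. Joining these geodesics to the segments from $g$ to $x$ and from $x'$ to $g'$ gives a path in $B(r)$ from $g$ to $g'$ of length at most $2k+Ak/2$. Therefore
$$\kappa(S)\le(200+50A)\theta<\varepsilon .$$
When $\varepsilon\le2$, it follows that $F$ is minimally almost convex with respect to $S$.
\end{proof}

\end{document}
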